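\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\grad}{\mathop{\rm grad}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Anisotropic fluid with variable parameters in $n$ Ricci-flat spaces:\\
classification of the families integrable by quadratures}

\vspace{5mm}
{\bf Abstract}
\end{center}

A cosmological model with $n$ Ricci-flat spaces and a multicomponent anisotropic fluid is studied. The equation of state contains an arbitrary function of a variable $\sigma$, which may be any analytic function of the scale factors with non-null gradient in minisuperspace. All such families whose general solution is given by finitely many nested quadratures are determined locally. For $n\geq3$ the level sets of $\sigma$ must be confocal cyclides, possibly degenerate, defined by a self-adjoint operator on $\R^{n,2}$. The general solution is written as one function of this operator and admits up to $n$ arbitrary functions. The known solution with isotropic pressure is a degenerate case. Two applications are given: a $4$-dimensional model whose accelerated expansion stays anisotropic, and a proof that the isotropic model loses its integrability when a factor space is curved.

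\section{Introduction}

Cosmological models on a product of several spaces are the simplest setting in which extra dimensions have their own dynamics. Their sources are as a rule anisotropic, since forms, branes and elastic media exert different pressures in different factors. The equations of state of such sources are poorly known. Exact solutions that leave a whole function in the equation of state free are therefore of particular use.

For constant barotropic parameters the Einstein equations reduce to a pseudo-Euclidean Toda-like system \cite{IM}. It was integrated for orthogonal vectors and for root systems \cite{GIM,GKMR}, and in a number of two-factor cases by means of the Emden--Fowler equation \cite{GM}. Accelerating solutions with a one-component anisotropic fluid were studied in \cite{AIKM}. Variable parameters were treated by Alimi, Gavrilov and Melnikov \cite{AGM}. They wrote the equations for a general anisotropic fluid and integrated them when each component has the same pressure in all spaces. Their Kasner-like solution contains arbitrary functions of the total volume.

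The systematic searches for solvable models known to us start from a chosen mechanism. Uggla, Jantzen and Rosquist \cite{UJR} observed that Killing tensors of minisuperspace account for the known solvable homogeneous models. Lists of solvable scalar cosmologies are given in \cite{FSS}. Separation of variables at zero energy was characterized in \cite{KM,BCR}, and block separation in \cite{CR}. Its classical instance is given by the confocal cyclides of Darboux and B\^ocher \cite{Darboux,Bocher}. These results provide sufficient conditions for integrability. They leave open whether a model can be solved by quadratures in some other way.

Here the isotropy assumption of \cite{AGM} is removed and the question is settled for families with an arbitrary function of a non-null argument. No symmetry, first integral or separable coordinate system is assumed. Section 3 gives the general solution for the cyclidic families, by an adaptation of classical separation that treats all degenerate cases at once. Section 4 contains the main result: a formula with any finite number of nested quadratures exists only if the argument separates, and for $n\geq3$ this leaves exactly the cyclidic families. The case $n=2$ and components with different arguments are also classified. Section 5 gives a $4$-dimensional and a multidimensional example.

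\section{The model}

As in \cite{IM,AGM}, we take the metric
\begin{equation}
\dd s^2=-\e^{2\gamma(t)}\dd t^2+\sum_{i=1}^n\e^{2x^i(t)}\dd s_i^2
\end{equation}
on $\R\times M_1\times\ldots\times M_n$, where $n\geq2$ and $M_i$ is Ricci-flat of dimension $d_i$. We put $D=1+\sum d_i$ and $\gamma_0=\sum d_ix^i$. The $s$-th fluid component has density $\rho^{(s)}$, and its pressure in $M_i$ is
\begin{equation}
p_i^{(s)}=\bigl(1-h_i^{(s)}\bigr)\rho^{(s)},\qquad
h_i^{(s)}=\frac1{d_i}\frac{\partial\Phi^{(s)}}{\partial x^i}.
\end{equation}
Its conservation law gives $\kappa^2\rho^{(s)}=\exp[\Phi^{(s)}(x)-2\gamma_0]$, where $\kappa^2$ is the gravitational constant and the integration constant is included in $\Phi^{(s)}$. In the gauge $\gamma=\gamma_0$ the Einstein equations are \cite{AGM}
\begin{equation}\label{eom}
\ddot x=-\nabla V,\qquad \tfrac12\la\dot x,\dot x\ra+V=0,\qquad V=\sum_s\e^{\Phi^{(s)}(x)}.
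\end{equation}
The gradient refers to the Lorentzian form $\la x,x\ra=\sum d_i(x^i)^2-\gamma_0^2$ on $\R^n$. The synchronous time is found from $\dd t_s=\e^{\gamma_0}\dd t$.

Let some components have $\Phi^{(s)}=\ln W(x)+F^{(s)}(\sigma(x))$ with arbitrary $F^{(s)}$, and let the remaining ones, if any, be fixed. Then
\begin{equation}\label{family}
V=V_0(x)+W(x)\,U(\sigma(x)),\qquad U=\sum_s\e^{F^{(s)}}.
\end{equation}
The functions $V_0$, $W>0$ and $\sigma$ are real-analytic on a connected domain, and $\la\nabla\sigma,\nabla\sigma\ra\neq0$. Replacing $\sigma$ by a function of $\sigma$, or multiplying $W$ by such a function, does not change the family. The case integrated in \cite{AGM} is $V_0=0$, $W=1$, $\sigma=\gamma_0$.

We call the family \eqref{family} {\it integrable by quadratures} if there are integers $k,M$ and smooth functions $\Psi,g_1,\ldots,g_M$, independent of $U$, such that
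\begin{equation}\label{quad}
\begin{aligned}
x&=\Psi\bigl(\sigma,U,\ldots,U^{(k)},\theta_1,\ldots,\theta_M;c\bigr),\\
\theta_j&=\int_{\sigma_0}^{\sigma}g_j\bigl(\sigma,U,\ldots,U^{(k)},\theta_1,\ldots,\theta_{j-1};c\bigr)\,\dd\sigma
\end{aligned}
\end{equation}
is the solution with initial data $c$ at $\sigma=\sigma_0$. Here $c$ runs over some open set of the $(2n-2)$-dimensional space of data with $\dot\sigma\neq0$, $V\neq0$, and $U$ runs over the smooth functions with prescribed $U(\sigma_0),\ldots,U^{(k)}(\sigma_0)$. The formula has to hold only while $(\sigma,U,\ldots,U^{(k)})$ stays in a fixed neighbourhood of its initial value.

The functions $\Psi$ and $g_j$ need not be elementary. Thus exponentials, special functions and the solution of implicit equations for $x$ are all allowed. The solution of \cite{AGM} has $k=0$, $M=1$. The definition concerns the whole family: a non-integrable family may contain particular solvable potentials. All classification statements below are local and refer to a neighbourhood of a generic point.

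\section{Exact solutions}

Let $\R^{n,2}$ be the space of vectors $X=(x,X^+,X^-)$ with the form $(X,X)=\la x,x\ra+2X^+X^-$. We map minisuperspace into its null cone by
\begin{equation}\label{lift}
X(x)=\bigl(x,\,1,\,-\tfrac12\la x,x\ra\bigr),\qquad (\dd X,\dd X)=\la\dd x,\dd x\ra .
\end{equation}
The vector $E=(0,0,1)$ satisfies $(E,X)=1$.

Take a real self-adjoint operator $A$ on $\R^{n,2}$ whose minimal polynomial $\Pi$ has degree $r+2\geq3$. It need not be diagonalizable. We define
\begin{equation}\label{f}
Q_\lambda=(A-\lambda)^{-1},\qquad f(\lambda)=(Q_\lambda X,X)=\frac{\varphi(\lambda)}{\Pi(\lambda)}.
\end{equation}
The hypersurfaces $f(\lambda)=0$ are the confocal cyclides of $A$.

On the cone $\varphi$ is a polynomial of degree at most $r$. Its coefficients are related to the forms $(A^jX,X)$, $j=1,\ldots,r+1$, by an invertible triangular map. These forms are functionally independent on the cone, because $X,AX,\ldots,A^{r+1}X$ are linearly independent outside finitely many proper subspaces. Hence at a generic point $\varphi$ has $r$ simple roots $\sigma_1(x),\ldots,\sigma_r(x)$, and none is an eigenvalue of $A$.

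In this section a prime means $\partial_\lambda$, and $Q_s=Q_{\sigma_s}$. We extend the roots of $f$ off the cone and denote by $\grad$ the gradient in $\R^{n,2}$. Since $f'(\sigma_s)=(Q_sX,Q_sX)$ and $Q_sX\perp X$,
\begin{equation}\label{grad}
\grad\sigma_s=-\frac{2Q_sX}{f'(\sigma_s)},\qquad
\la\nabla\sigma_s,\nabla\sigma_s\ra=\frac4{f'(\sigma_s)}.
\end{equation}
We shall integrate the model with
\begin{equation}\label{pot}
V=\sum_{s=1}^rV_s,\qquad
V_s=\la\nabla\sigma_s,\nabla\sigma_s\ra\,U_s(\sigma_s)=\frac{4U_s(\sigma_s)}{(Q_s^2X,X)}.
\end{equation}
Here $U_s$ is arbitrary for a real root and zero for a non-real one. Its sign may be chosen so that the density is positive.

The last expression in \eqref{pot} is homogeneous of degree $-2$ in $X$, so $(\grad V,X)=-2V$. Equations \eqref{eom} give $\ddot X=-\dd X(\nabla V)+2VE$, which equals $-\grad V$ up to a multiple of $X$. Also
\[
-\grad V_s=\alpha_sQ_sX+\beta_sQ_s^2X,\qquad \beta_s=2V_s/f'(\sigma_s),
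\]
with some scalars $\alpha_s$. Along a solution we therefore have
\begin{equation}\label{lin}
\ddot X=\Gamma(A,t)X,\qquad
\Gamma(\lambda,t)=\alpha_0+\sum_{s=1}^r\left[\frac{\alpha_s}{\lambda-\sigma_s}+\frac{\beta_s}{(\lambda-\sigma_s)^2}\right].
\end{equation}
Partial fractions give
\[
Q_\lambda\bigl(\Gamma(A)-\Gamma(\lambda)\bigr)=
-\sum_s\left[\frac{\alpha_sQ_s+\beta_sQ_s^2}{\lambda-\sigma_s}+\frac{\beta_sQ_s}{(\lambda-\sigma_s)^2}\right].
\]
Applying this to $X$ and using \eqref{grad}, we get
\[
Q_\lambda\ddot X=\Gamma(\lambda)Q_\lambda X+\grad v_\lambda,\qquad
v_\lambda=\sum_s\frac{V_s}{\lambda-\sigma_s}.
\]
Put $J=(Q_\lambda\dot X,\dot X)-2v_\lambda$. The scalar products of the last equation with $X$ and $\dot X$ are
\begin{equation}\label{fJ}
\ddot f=2J+2\Gamma f,\qquad \dot J=\Gamma\dot f .
\end{equation}
It follows that
\begin{equation}
R(\lambda)=\Pi^2\bigl(\tfrac14\dot f^2-fJ\bigr)
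\end{equation}
does not depend on time. It is a polynomial, since $\varphi$ cancels the poles of $v_\lambda$, and it is fixed by the initial data.

As $\lambda\to\sigma_s$ we have $\dot\varphi\to-\varphi'(\sigma_s)\dot\sigma_s$ and $fJ\to-8U_s$. Hence
\begin{equation}\label{dub}
\varphi'(\sigma_s)\,\dot\sigma_s=2w_s(\sigma_s),\qquad
w_s=\pm\sqrt{R-8\Pi^2U_s}.
\end{equation}
We use the identities
\[
\sum_s\frac{\sigma_s^j}{\varphi'(\sigma_s)}=0\quad(0\leq j\leq r-2),\qquad
\frac1{\varphi(\lambda)}=\sum_s\frac1{\varphi'(\sigma_s)(\lambda-\sigma_s)} .
\]
With the index $0$ marking values at $t=0$, they give
\begin{gather}
\sum_{s=1}^r\int_{\sigma_{s0}}^{\sigma_s}\frac{\sigma^j\,\dd\sigma}{w_s(\sigma)}=0,\qquad j=0,\ldots,r-2,\label{abel}\\
\vartheta(\lambda)\equiv\int_0^t\frac{\dd t}{\varphi(\lambda)}
=\frac12\sum_{s=1}^r\int_{\sigma_{s0}}^{\sigma_s}\frac{\dd\sigma}{(\lambda-\sigma)w_s(\sigma)}.\label{theta}
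\end{gather}

By \eqref{fJ}, the functions $\psi=\sqrt\varphi\,\exp(\pm\sqrt R\,\vartheta)$ satisfy
\[
\frac{\ddot\psi}{\psi}=\frac{\ddot\varphi}{2\varphi}-\frac{\dot\varphi^2}{4\varphi^2}+\frac R{\varphi^2}=\Gamma .
\]
The solutions of this scalar equation with initial data $(1,0)$ and $(0,1)$ are holomorphic in $\lambda$ near the spectrum of $A$. We may therefore substitute $A$ for $\lambda$ in them and solve \eqref{lin}. Up to a scalar factor,
\begin{equation}\label{sol}
\begin{split}
X\propto{}&\prod_{s=1}^r\left(\frac{A-\sigma_s}{A-\sigma_{s0}}\right)^{1/2}\\
&\times\left[\cosh\bigl(\sqrt R\,\vartheta\bigr)X_0+
\frac{\sinh\bigl(\sqrt R\,\vartheta\bigr)}{\sqrt R}
\Bigl(\varphi_0\dot X_0-\tfrac12\dot\varphi_0X_0\Bigr)\right]_{\lambda=A}.
\end{split}
\end{equation}
The factor is fixed by $X^+=1$. The first $n$ components of $X$ are then the logarithms of the scale factors, and $t$ is found from \eqref{dub}.

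{\it Formulas \eqref{abel}--\eqref{sol} give the general solution for the potential \eqref{pot}, for every $A$ and arbitrary $U_s$.}

They are of the form \eqref{quad} with respect to each $U_s$. Indeed, for generic data \eqref{abel} has a Vandermonde Jacobian and determines the other roots. Also $(A-\sigma)^{-1}$ is a polynomial in $A$ with coefficients rational in $\sigma$, so only finitely many scalar integrals occur.

To recover \cite{AGM}, define ${\bf u}\in\R^n$ by $\la{\bf u},x\ra=\gamma_0$ and take $AX=(E,X){\bf u}+({\bf u},X)E$. Then $\Pi=\lambda^3$ and $\varphi=-2\gamma_0\lambda-\la{\bf u},{\bf u}\ra$. The only root is a function of $\gamma_0$, so \eqref{pot} is an arbitrary function of the volume. The part of \eqref{sol} orthogonal to ${\bf u}$ in $\R^n$ is linear in $\vartheta(0)$, which is the Kasner-like form.

\section{Integrability conditions}

\subsection{Separation of the argument}

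Choose coordinates $(\sigma,y)$ with $y=(y^1,\ldots,y^{n-1})$ constant along the gradient lines of $\sigma$. Then
\begin{equation}\label{g}
g\equiv W\la\dd x,\dd x\ra=\eps N^2\dd\sigma^2+q_\sigma(\dd y,\dd y),\qquad
N^2=\frac W{|\la\nabla\sigma,\nabla\sigma\ra|},
\end{equation}
with $\eps=\pm1$. The constraint divided by $W$ reads
\begin{equation}\label{con}
\frac{\eps p_\sigma^2}{2N^2}+K_\sigma+U(\sigma)=0,\qquad
K_\sigma(y,p)=\tfrac12q_\sigma^{-1}(p,p)+\frac{V_0}W .
\end{equation}
With $\sigma$ as time, $z=(y,p)$ obeys Hamilton's equations with
\begin{equation}
H(\sigma,u,z)=-p_\sigma=\mp Nw,\qquad w=\sqrt{-2\eps(K_\sigma+u)},
\end{equation}
taken at $u=U(\sigma)$. Poisson brackets refer to $z$. We shall prove the following criterion.

{\it The family \eqref{family} is integrable by quadratures if and only if}
\begin{equation}\label{crit}
N=N(\sigma),\qquad \{K_\sigma,K_\tau\}=0\quad\mbox{\it for all }\sigma,\tau .
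\end{equation}

Let \eqref{crit} hold. Near a generic $z$ all the $K_\sigma$ are functions of $\sigma$ and of at most $n-1$ independent members $I_j$ of this commuting set. The $I_j$ are conserved. Hence $z(\sigma)$ is obtained from $c$ by following their flows, which do not involve $U$, for the times $\theta_j=\int(\partial H/\partial I_j)\,\dd\sigma$. This has the form \eqref{quad}.

Now suppose that \eqref{quad} holds. We first show that the functions
\begin{equation}\label{gen}
{\cal D}^i\partial_u^jH\quad(i\geq0,\ j\geq1),\qquad {\cal D}=\partial_\sigma+\{\,\cdot\,,H\},
\end{equation}
generate a solvable Lie algebra. The link between cascades of integrations and solvable algebras goes back to Lie, and we use it as in control theory \cite{Krener,Crouch}.

Differentiating \eqref{quad} gives $\dd y/\dd\sigma$. Since $V\neq0$, this and \eqref{con} determine $p$. After raising $k$ by one we thus have $z=Z(\sigma,U,\ldots,U^{(k)},\theta;c)$, where $c=z(\sigma_0)$. On the space with coordinates $(\sigma,u_0,\ldots,u_k,\theta,c,z)$, $u_0=u$, consider the fields
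\[
{\cal T}=\partial_\sigma+\sum_{i<k}u_{i+1}\partial_{u_i}+\sum_jg_j\partial_{\theta_j}+\{\,\cdot\,,H\},
\qquad {\cal S}=\partial_{u_k}.
\]
Call a point initial if $\sigma=\sigma_0$, the $u_i$ have their prescribed values, $\theta=0$ and $z=c$.

Start at an initial point and follow ${\cal T}+v_1{\cal S},\ldots,{\cal T}+v_l{\cal S}$, with constants $v_i$, for short times $t_1,\ldots,t_l\geq0$. This corresponds to a function $U$ with piecewise constant $U^{(k+1)}$, which is a $C^k$ limit of admissible functions. So $z-Z=0$ at the endpoint. We differentiate this equality once in each $t_i$ at zero and compare coefficients of the monomials in the $v_i$. The result is that every product of the operators ${\cal T},{\cal S}$ annihilates $z-Z$ at the initial points.

In the Lie algebra generated by ${\cal T}$ and ${\cal S}$, let ${\cal J}$ be the ideal of fields without $\sigma$- and $u_i$-components. Its elements have the form $\sum\tilde g_j\partial_{\theta_j}+\{\,\cdot\,,a\}$. Here $\tilde g_j$ does not depend on $z,\theta_j,\ldots,\theta_M$, and $a(\sigma,u_i,z)$ is analytic. In the $j$-th derived algebra ${\cal J}^{(j)}$ the coefficients $\tilde g_1,\ldots,\tilde g_j$ vanish. An element of ${\cal J}^{(M)}$ therefore has only a $z$-part. Applying it to $z-Z$ shows that it vanishes at the initial values of $(\sigma,u_i)$, for all $z$ in an open set.

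From now on we drop $\theta$ and $c$. The algebra then contains all $\partial_{u_i}$, because $[\partial_{u_i},{\cal T}]=\partial_{u_{i-1}}$ for $i\geq1$. As ${\cal J}^{(M)}$ is an ideal, repeated brackets with ${\cal T}$ and $\partial_{u_i}$ show that its elements vanish to all orders in $(\sigma,u_i)$. By analyticity ${\cal J}^{(M)}=0$.

Consider the functions whose Hamiltonian fields are combinations of elements of ${\cal J}$ with coefficients depending on $(\sigma,u_i)$. They form a solvable algebra. It is stable under ${\cal T}$ and all $\partial_{u_i}$, hence under ${\cal D}$. It contains $\partial_uH$, since $[\partial_{u_0},{\cal T}]=\{\,\cdot\,,\partial_uH\}$. So it contains all the functions \eqref{gen}.

Next we need an algebraic fact about analytic functions on a connected domain:
\begin{equation}\label{lemma}
\mbox{\it if all }a\zeta^j,\ j\geq0,\mbox{\it\ lie in a solvable Lie algebra }{\cal M},\mbox{\it\ then }\{a,\zeta\}=0 .
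\end{equation}
To prove it, write $\delta b=\{b,\zeta\}$. Let ${\cal M}_i$ be the set of $b$ such that $b\zeta^j\in{\cal M}^{(i)}$ for all $j\geq0$. These sets decrease and are eventually zero. The identity
\[
\{b\zeta^j,\tilde b\zeta\}-\{b\zeta^{j+1},\tilde b\}=\zeta^j\,\delta(b\tilde b)
\]
shows that $\delta(b\tilde b)\in{\cal M}_{i+1}$ whenever $b,\tilde b\in{\cal M}_i$. Suppose $\delta a\neq0$, and take the largest $i$ for which some $b\in{\cal M}_i$ has $\delta b\neq0$. The function $\tilde b=\delta(b^2)=2b\,\delta b$ is nonzero and lies in ${\cal M}_{i+1}$, so $\delta\tilde b=0$. Likewise $0=\delta^2(b\tilde b)=\tilde b\,\delta^2b$, so $\delta^2b=0$. But then $0=\delta\tilde b=2(\delta b)^2$, a contradiction.

Fix $\sigma$ and $u$. The function $\partial_u^{j+1}H$ is a nonzero constant multiple of $Nw^{-1-2j}$. By \eqref{lemma} with $\zeta=w^{-2}$ we get $\{N,K_\sigma\}=0$. Since $q_\sigma$ is nondegenerate, $N$ does not depend on $y$. This is the first condition in \eqref{crit}.

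For the second one, let $\tau$ be close to $\sigma$. Denote by $\tilde K$ and $\tilde w$ the pull-backs of $K_\tau$ and $w(\tau)$ under the flow of $H$ from $\sigma$ to $\tau$ at constant $u$. The pull-back of $\partial_u^jH$ is the series $\sum_i(\tau-\sigma)^i{\cal D}^i\partial_u^jH/i!$. It converges in a complex neighbourhood of $z$ that does not depend on $j$. The bracket is continuous under locally uniform convergence of holomorphic functions, so the closure of our algebra is again solvable.

This closure contains $w^{-1-2j}$ and $\tilde w^{-1-2i}$ for all $i,j\geq0$. It therefore contains their brackets, which are nonzero multiples of
\[
a_iw^{-2j},\qquad a_i=w^{-2}\tilde w^{-2-2i}\{w,\tilde w\}.
\]
By \eqref{lemma}, both $a_0$ and $a_1=a_0\tilde w^{-2}$ commute with $w$. Hence $a_0\{\tilde w,w\}=0$, and so $\{\tilde K,K_\sigma\}=0$. Now let $\sigma$ vary with $\tau$ fixed. By construction ${\cal D}\tilde K=0$, and we have just shown that $\{\tilde K,H\}=0$. Thus $\tilde K$ does not depend on $\sigma$ and equals $K_\tau$. This proves \eqref{crit} for close $\sigma,\tau$, and by analyticity in general.

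\subsection{Solution of the conditions}

Let $V_0=0$ and let \eqref{crit} hold. We reparametrize $\sigma$ so that $N=1$, that is, $W=|\la\nabla\sigma,\nabla\sigma\ra|$.

For $n=2$ the second condition says that $q_\sigma/q_\tau$ does not depend on $y$. Then $g$ is conformal to $\dd\sigma^2-\dd y^2$ after separate changes of $\sigma$ and $y$, and each of $\sigma\pm y$ is a function of one linear null coordinate $x^\pm$. Conversely, for such $\sigma$ one has $g=\pm(\dd\sigma^2-\dd y^2)$. {\it For $n=2$ the integrable families are exactly those with}
\begin{equation}\label{two}
\sigma=\alpha(x^+)+\beta(x^-),\qquad W=|\la\nabla\sigma,\nabla\sigma\ra| .
\end{equation}

Let $n\geq3$. We have to construct the operator $A$. In this subsection $X$ stands for $\sqrt W\,X(x)$, so that $(\dd X,\dd X)=g$. A prime means $\partial_\sigma$. The indices $i,j,k,l$ and the derivative $\nabla$ refer to a level set of $\sigma$ with its metric $q$, and symmetric tensors are identified with operators.

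Put $Z_i=\partial_iX$ and $\nu=X'$. Let $Y$ be the null vector orthogonal to them with $(X,Y)=1$. The scalar products of this frame imply
\begin{equation}\label{frame}
\begin{aligned}
\nabla_iZ_j&=-\eps B_{ij}\nu-P_{ij}X-q_{ij}Y,&\qquad \partial_i\nu&=Z_i'=B_i^jZ_j-\omega_iX,\\
\partial_iY&=P_i^jZ_j+\eps\omega_i\nu,&\nu'&=-\pi X-\eps Y .
\end{aligned}
\end{equation}
Here $B_{ij}=\frac12q'_{ij}$, and the equations define a symmetric tensor $P$, a one-form $\omega$ and a function $\pi$. Comparing mixed derivatives of $\nu$ and of $Z_j$, we find
\begin{gather}
\nabla_iB_{jk}+\omega_iq_{jk}\ \ \mbox{and}\ \ \nabla_i\omega_j+P_{ik}B^k_j\ \ \mbox{are totally symmetric},\label{cod}\\
B'+B^2+\eps P+\pi=0,\label{evol}\\
{\rm Rm}(\Xi)=\eps B\Xi B+P\Xi+\Xi P.\label{gauss}
\end{gather}
In \eqref{gauss}, ${\rm Rm}$ is the curvature operator of $q$ and $\Xi$ is a skew operator. Differentiating \eqref{crit} shows that $K,K',K''$ commute. We write $v=q^{-1}p$, so that $K=\frac12q(v,v)$ and $K'=-q(Bv,v)$.

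The condition $\{K,K'\}=0$ means $\nabla_{(i}B_{jk)}=0$. With \eqref{cod} it gives
\[
3\nabla_iB_{jk}=-2\omega_iq_{jk}+\omega_jq_{ik}+\omega_kq_{ij}.
\]
Put $\mu=-\tr B/(n-2)$, $\mu_i=\partial_i\mu$ and $L=B+\mu$. Taking the trace, we obtain
\begin{equation}\label{L}
\omega_i=\tfrac32\mu_i,\qquad \tr L=\mu,\qquad \nabla_iL_{jk}=\tfrac12(q_{ij}\mu_k+q_{ik}\mu_j).
\end{equation}
Tensors obeying the last equation are familiar from Benenti's theory \cite{Benenti}. Since $\omega$ is closed, \eqref{cod} also gives $PB=BP$.

Suppose first that $B$ is not a multiple of the identity. We claim that
\begin{equation}\label{P}
\eps P=BL-bB-a
\end{equation}
for some functions $a,b$. For $n=3$ this holds because a $2\times2$ matrix commuting with $B$ is a combination of $1$ and $B$.

For $n\geq4$ we use the Ricci identity for $L$, as in \cite{BKM}. By \eqref{L} it has the form $[{\rm Rm}(\Xi),B]=[C,\Xi]$, with $C$ independent of $\Xi$. Put $\hat P=P-\eps B^2$. Then \eqref{gauss} turns it into
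\[
\hat P\Xi B-B\Xi\hat P=[\,C+B\hat P+\eps B^3,\ \Xi\,].
\]
Take a complex null vector $v$, a vector $\tilde v\perp v$ and $\Xi=\tilde v\wedge v$, so that $\Xi v=0$. Applying both sides to $v$ and multiplying by $v$, we get
\[
q(Bv,v)\,q(\hat Pv,\tilde v)=q(\hat Pv,v)\,q(Bv,\tilde v).
\]
Thus $q(\hat Pv,v)/q(Bv,v)$ is locally constant on the complex null cone. For $n\geq4$ the form $q(v,v)$ is irreducible, so $\hat P$ is a combination of $B$ and $1$. This proves \eqref{P}.

Next, $\chi=b+3\mu$ depends only on $\sigma$. Indeed, $(q^{-1})''=(4B^2-2B')q^{-1}$, so \eqref{evol} and \eqref{P} give
\[
K''=4q(BLv,v)+\chi K'+(\mbox{a function of }\sigma,y)\,K .
\]
From \eqref{L} one finds $\{q(BLv,v),K\}=q(v,v)\,\dd\mu(Bv)$. Hence $\{K'',K\}=0$ implies $\dd\chi(v)=0$ for every complex null $v$ with $q(Bv,v)\neq0$. For $n\geq4$ these vectors span the complexified tangent space. For $n=3$ we have $BL=-\det L$, and $\{K'',K'\}=0$ gives in addition $\dd\chi(Bv)=0$. The vectors $v$ and $Bv$ are independent. In both cases $\partial_i\chi=0$.

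Now we define a self-adjoint operator $Q$ on $\R^{n,2}$ by
\begin{equation}\label{Q}
\begin{aligned}
QX&=\nu+\mu X,&\qquad QZ_i&=L_i^jZ_j-\tfrac12\mu_iX,\\
Q\nu&=\eps Y+b\nu+aX,&QY&=\mu Y-\tfrac12\mu^iZ_i+\eps a\nu+eX .
\end{aligned}
\end{equation}
We show that $Q$ does not depend on $y$ for a suitable function $e$. Let $\Omega_k=\partial_kQ$, and differentiate the first three formulas using \eqref{frame}.

First, $\Omega_kX=(\frac32\mu_k-\omega_k)X=0$. In $\Omega_kZ_i$ the $Z$- and $Y$-components cancel by \eqref{L}, and the $\nu$-component cancels by \eqref{P}. In $\Omega_k\nu$ there is no $Y$-component, the $Z$-component cancels by \eqref{P}, and the $\nu$-component is $\partial_kb+2\omega_k=\partial_k\chi=0$. As $\Omega_k$ is self-adjoint, we are left with
\[
\Omega_kZ_i=\alpha_{ki}X,\qquad \Omega_k\nu=\beta_kX,\qquad
\Omega_kY=\alpha_k{}^iZ_i+\eps\beta_k\nu+\delta_kX .
\]
We differentiate once more, use $\partial_l\Omega_k=\partial_k\Omega_l$ and discard multiples of $X$. The second relation gives $\beta_kZ_l=\beta_lZ_k$, so $\beta_k=0$. The first gives
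\[
q_{ki}\alpha_{lj}-q_{li}\alpha_{kj}=\alpha_{ki}q_{lj}-\alpha_{li}q_{kj},
\]
and contraction with $q^{lj}$ shows that $\alpha_{ki}$ is proportional to $q_{ki}$. Changing $e$ by $\Delta e$ changes $\alpha_{ki}$ by $q_{ki}\Delta e$, so we can make $\alpha_{ki}=0$. The third relation then gives $\delta_kZ_l=\delta_lZ_k$, so $\delta_k=0$. Hence $Q=Q(\sigma)$.

Differentiating the first formula of \eqref{Q} in $\sigma$, we find, up to multiples of $X$,
\[
Q'X=-2\eps Y+(\mu-b)\nu,\qquad Q^2X=\eps Y+(\mu+b)\nu .
\]
So every $X$ on a level set is an eigenvector of the constant operator $Q'+2Q^2-\chi Q$. By continuity all of them have the same eigenvalue $\psi(\sigma)$. Their span contains $X$, $Z_i$ and $\eps B_{ij}\nu+q_{ij}Y$. It is the whole space, because $B$ is not a multiple of the identity. Therefore
\begin{equation}\label{ric}
Q'=-2Q^2+\chi(\sigma)Q+\psi(\sigma).
\end{equation}

It remains to treat the case in which $B$ is everywhere a multiple of the identity, $B=B_0\cdot1$. Then $\nabla_{(i}B_{jk)}=0$ gives $B_0=B_0(\sigma)$, and $\omega=0$. By \eqref{frame} the vector $S=\nu-B_0X$ depends only on $\sigma$. It satisfies
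\[
(S,S)=\eps,\qquad (S,X)=(S,Z_i)=0,\qquad (S',X)=-\eps .
\]
Since $Z_i'=B_0Z_i$, the span of all the $Z_i$ over a level set does not depend on $\sigma$. Its dimension is at least $n$, by the first equation in \eqref{frame}. Thus $S$ stays in a fixed plane with basis $S,S'$, and $S''=\beta S'-\eps(S',S')S$ for some $\beta(\sigma)$. We set
\[
Q=\alpha\,S\otimes S-\eps(S\otimes S'+S'\otimes S),
\]
where $\alpha$ solves $\alpha'=\beta\alpha-\eps\alpha^2-4(S',S')$. Substitution shows that $QX=S$ and that \eqref{ric} holds with $\chi=\beta+\eps\alpha$, $\psi=0$.

In both cases we have a solution $Q(\sigma)$ of \eqref{ric} such that $QX-\nu$ is a multiple of $X$. Let $\zeta(\sigma)$ be a scalar solution of \eqref{ric} whose initial value is not an eigenvalue of $Q$. Then $\tilde Q=(Q-\zeta)^{-1}$ obeys the linear equation $\tilde Q'=2-(\chi-4\zeta)\tilde Q$. Hence
\[
\tilde Q=\varrho(\sigma)\bigl(A-\lambda(\sigma)\bigr),\qquad
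\varrho'=-(\chi-4\zeta)\varrho,\qquad \lambda'=-2/\varrho\neq0,
\]
with a constant self-adjoint operator $A$. On the level set $\sigma$ we get
\[
\bigl((A-\lambda)^{-1}X,X\bigr)=0,\qquad \bigl((A-\lambda)^{-2}X,X\bigr)=\eps\varrho^2\neq0 .
\]
So $\lambda(\sigma(x))$ is a simple root of \eqref{f}. Together with Section 3 this proves the main result.

{\it For $n\geq3$ the family $V=W\,U(\sigma)$ with non-null $\nabla\sigma$ is integrable by quadratures if and only if, after a change of $\sigma$ and a multiplication of $W$ by a function of $\sigma$,}
\begin{equation}\label{main}
\bigl((A-\sigma)^{-1}X(x),X(x)\bigr)=0,\qquad W=|\la\nabla\sigma,\nabla\sigma\ra|,
\end{equation}
{\it where $A$ is a constant self-adjoint operator on $\R^{n,2}$ and the root is simple. The general solution is then \eqref{sol}.}

The assumption on $\nabla\sigma$ cannot be omitted. Let $\sigma$ be a linear function with null gradient, and let $y$ be a linear function with unit gradient orthogonal to $\nabla\sigma$. For $V=yU(\sigma)$ one has $\ddot\sigma=0$ and $\ddot y=-U$, so \eqref{eom} is solved by nested quadratures. Families with a null argument are not classified here.

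\subsection{Components with different arguments}

Let $V=\sum_sW_sU_s(\sigma_s)$, where the $\sigma_s$ have non-null gradients and are pairwise functionally independent. We ask when a formula \eqref{quad} exists for each $U_s$, whatever analytic functions are taken for the others.

Apply \eqref{crit} with $\sigma=\sigma_s$ and with the other components as $V_0$. The first condition and the terms cubic in $p$ say that $(\sigma_s,W_s)$ is given by \eqref{two} or \eqref{main}. The terms linear in $p$ are linear in the other functions, so each of these may be considered separately. Let $U$ be one of them, with argument $\zeta$, and put $\varrho=g^{-1}(\dd\zeta,\dd\zeta)$. It contributes $\pm\varrho\,U(\zeta)$ to $K$. Marking the value of $\sigma$ by an index, we get the condition
\begin{equation}\label{pair}
q_\sigma^{-1}\dd_y\bigl[\varrho_\tau U(\zeta_\tau)\bigr]=q_\tau^{-1}\dd_y\bigl[\varrho_\sigma U(\zeta_\sigma)\bigr].
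\end{equation}

If $\zeta$ depended on $\sigma$, the values of $U$ and $U'$ at $\zeta_\sigma$ and $\zeta_\tau$ could be chosen independently. This would force $\dd_y\zeta=0$, contrary to functional independence. Hence $\zeta=\zeta(y)$, that is, $\nabla\zeta\perp\nabla\sigma$. The coefficient of $U'$ in \eqref{pair} now says that the vector field $q_\sigma^{-1}\dd\zeta/\varrho_\sigma$ does not depend on $\sigma$.

The coefficient of $U$ adds nothing. To see this, choose coordinates $y$ in which that field is $\partial_\zeta$. Then $q_\sigma^{-1}(p,p)$ is $\varrho_\sigma p_\zeta^2$ plus terms without $p_\zeta$. The cubic terms of $\{K_\sigma,K_\tau\}$ that are divisible by $p_\zeta^2$ give exactly $q_\sigma^{-1}\dd_y\varrho_\tau=q_\tau^{-1}\dd_y\varrho_\sigma$.

{\it The multicomponent model is integrable in each of its functions if and only if every component has the form \eqref{two} or \eqref{main} and the fields $\nabla\sigma_s/\la\nabla\sigma_s,\nabla\sigma_s\ra$ are pairwise orthogonal and commute.} When the $\sigma_s$ are roots for one operator $A$, formula \eqref{sol} treats all the functions simultaneously.

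\section{Examples}

\subsection{4-dimensional model}

Let $n=3$ and $d_i=1$. Put $T=\sqrt{2/3}\,\gamma_0$ and $x_\perp^i=x^i-\gamma_0/3$. We regard $x_\perp$ as a complex number, so that $\la x,x\ra=-T^2+|x_\perp|^2$. For a constant $a>0$ introduce $\xi$ and $\eta\geq0$ by
\[
T=a\sinh\xi\cosh\eta,\qquad x_\perp=a\cosh\xi\sinh\eta\;\e^{i\phi}.
\]
Let $A$ equal $1/2$ on the line $x_\perp=0$ and $1$ on the plane $T=0$, and let it map $(0,X^+,X^-)$ to $-a^2X^+E$. Then $(2+\sinh^2\xi)^{-1}$ is a root of \eqref{f}. The corresponding family is
\begin{equation}\label{ex}
V=\frac{U(\xi)}{a^2\Delta},\qquad \Delta=\cosh^2\xi+\sinh^2\eta .
\end{equation}

Since $T\pm|x_\perp|=a\sinh(\xi\pm\eta)$, the functions $\xi$ and $\Delta$ are even in $|x_\perp|$ and analytic on all of $\R^3$. They are symmetric in $x^1,x^2,x^3$. So the medium has no preferred axis, and its pressures differ only under shear, as in an elastic body. The isotropic fluid of \cite{AGM} is the limit $a\to\infty$, in which $a\xi\to T$ and $\Delta\to1$.

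In the time $\tau$ defined by $\dd t=a^2\Delta\,\dd\tau$, the constraint splits into
\[
\Bigl(\frac{\dd\eta}{\dd\tau}\Bigr)^2+\frac{\ell^2}{\sinh^2\eta}=k^2,\qquad
\Bigl(\frac{\dd\xi}{\dd\tau}\Bigr)^2=k^2+\frac{\ell^2}{\cosh^2\xi}+2U(\xi).
\]
Here $k$ and $\ell=p_\phi$ are constants, and $\dd\phi/\dd\tau=\ell(\sinh^{-2}\eta+\cosh^{-2}\xi)$. The motion in $(\eta,\phi)$ is thus a geodesic of the hyperbolic plane combined with a rotation. With $\ell=k\sinh\eta_0$ we obtain
\begin{equation}\label{exsol}
\begin{gathered}
T=a\sinh\xi\,\cosh\eta_0\cosh k\tau,\\
x_\perp=a\cosh\xi\,\bigl(\sinh\eta_0\cosh k\tau+i\sinh k\tau\bigr)
\exp\Bigl[i\ell\int\frac{\dd\tau}{\cosh^2\xi}+i\phi_0\Bigr],\\
\tau=\int\Bigl(k^2+\frac{\ell^2}{\cosh^2\xi}+2U(\xi)\Bigr)^{-1/2}\dd\xi .
\end{gathered}
\end{equation}

Take $U=\exp(\sqrt{3/2}\,h\,a\sinh\xi)$ with $0<h<2$. This is a deformation of the fluid $p=(1-h)\rho$. As $\xi\to+\infty$ the time $\tau$ converges. Hence $\eta$ tends to a limit $\eta_\infty$, which can take any nonnegative value depending on the initial data. For $\eta_\infty>0$ the direction of $x_\perp$ tends to a unit vector $n^i$ with $\sum n^i=0$. From $\dd t_s=\e^{\gamma_0}a^2\Delta\,\dd\tau$ we find
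\[
\ln t_s\sim\sqrt{3/2}\,\bigl(\cosh\eta_\infty-h/2\bigr)\,a\sinh\xi ,
\]
and therefore
\begin{equation}
\lim_{t_s\to\infty}\frac{x^i}{\ln t_s}=\frac23\cdot\frac{\cosh\eta_\infty+\sqrt6\,n^i\sinh\eta_\infty}{2\cosh\eta_\infty-h}.
\end{equation}

For $4/3<h<2$ and small $\eta_\infty>0$ all three exponents exceed $1$, and they are not all equal. Along the solution
\[
\dd\ln V\to\sqrt{3/2}\,h\,\bigl(\cosh\eta_\infty\,\dd T-\sinh\eta_\infty\,\dd|x_\perp|\bigr),
\]
so the limiting parameters $h_i$ are close to $h$. The dominant energy condition $0\leq h_i\leq2$ then holds at late times. We get an accelerated power-law expansion whose anisotropy persists and is set by the initial data, whereas the accelerating solutions of \cite{AGM} become isotropic.

\subsection{Multidimensional model}

Let $n\geq2$ and the $d_i$ be arbitrary, and put $x_\perp^i=x^i-\gamma_0/(D-1)$. We keep the argument $\sigma=\gamma_0$ of \cite{AGM}, so that $y=x_\perp$, and ask what can be added to that model.

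The first condition in \eqref{crit} requires $W$ to depend only on $\gamma_0$. In particular, a fluid with $h_i=b_i+F'(\gamma_0)$, where the $b_i$ are constants, is integrable by quadratures only if all the $b_i$ are equal.

Now let $W=1$ and add a fixed source $V_0$. The metric $q$ is flat and independent of $\sigma$, so
\[
\{K_\sigma,K_\tau\}=q^{-1}\bigl(p,\dd_y[V_0(\sigma,y)-V_0(\tau,y)]\bigr).
\]
The model is therefore integrable if and only if
\begin{equation}\label{split}
V_0=V_1(\gamma_0)+V_2(x_\perp).
\end{equation}
Components with constant parameters give a sum of exponentials $\exp\sum d_ih_ix^i$. Distinct exponentials are linearly independent, so \eqref{split} must hold for each of them. This means that either all its $h_i$ are equal or $\sum d_ih_i=0$. Under the dominant energy condition the second case reduces to $h_i=0$, which is again isotropic.

Finally, let $M_i$ be an Einstein space with Ricci tensor $\lambda_i\,\dd s_i^2$. It contributes $-\frac12\lambda_id_i\exp(2\gamma_0-2x^i)$ to $V_0$. This corresponds to $h_j=2-2\delta_{ij}/d_i$. These numbers are not all equal, and $\sum d_jh_j=2(D-2)\neq0$. {\it An isotropic fluid with an arbitrary variable parameter on a product of $n\geq2$ Einstein spaces is integrable by quadratures if and only if all the spaces are Ricci-flat.}

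\end{document}
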